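\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage{changepage,enumitem,titlesec}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{claim}[1]
{\medskip\begin{adjustwidth}{3mm}{3mm}\textbf{Claim.} #1\par\medskip\noindent$\triangleright$ }
{\hfill$\triangleleft$\end{adjustwidth}\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Can}{\mathfrak{C}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}
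\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\FSym}{FSym}
\DeclareMathOperator{\FAlt}{FAlt}
\DeclareMathOperator{\id}{id}

\title{The Generation Problem in Thompson's group $V$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Thompson's group} $V$ is the finitely presented simple group of homeomorphisms of the Cantor set that act locally by prefix replacement. We prove that its Generation Problem is undecidable: no algorithm decides whether two given elements generate $V$, even if one is a fixed involution and the other has finite order. For Thompson's group $F$, the same problem was shown to be decidable by Golan. We also construct a two-generated proper subgroup of $V$ that lies in no proper subgroup with decidable membership, and hence in no finitely generated maximal subgroup. The proof carries the analysis of shift-invariant permutation groups by Bodart and Dong (2026) from the integers over to the modular group.
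\end{abstract}

\section{Introduction and main results}

\paragraph{Generation problems in infinite groups.}
Let $G$ be a finitely generated group. The \emph{Generation Problem} for $G$ asks whether a given finite list of elements generates $G$. It reduces to \emph{Subgroup Membership}, since one can test the standard generators of $G$ one at a time. It is therefore decidable in free groups and, by recent work, in the wreath products $H\wr\Z^n$ with $H$ finite~\cite{Dong} and in the lampshuffler $\FSym(\Z)\rtimes\Z$~\cite{BD}. It is undecidable in some direct products of two free groups~\cite[Chapter~IV.4]{LS} and in some hyperbolic groups~\cite{BMS}.

The two problems behave differently under embeddings. Undecidability of Subgroup Membership passes from a subgroup to the ambient group. There is no such argument for the Generation Problem, because the hard instances must be able to generate the ambient group itself.

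\paragraph{Thompson's groups.}
Thompson's groups $F<T<V$ are among the most studied infinite groups, and $T$ and $V$ were the first known infinite finitely presented simple groups~\cite{CFP}. Golan~\cite{Golan1} proved that the Generation Problem is decidable in $F$. She later showed that every finitely generated proper subgroup of $F$ lies in a finitely generated maximal subgroup~\cite{Golan2}. Effective sufficient conditions for generating the groups $F_n$ were given by Golan and E.~Sapir~\cite{GS}.

In $V$, Subgroup Membership is undecidable~\cite{Birget}, since $V$ contains the direct product of two non-abelian free groups. This says nothing about generation, as the subgroups involved all lie in one proper subgroup. Much is known about generating sets of $V$. Every non-trivial element belongs to a generating pair~\cite{DH}, and criteria ensuring that a subgroup equals $V$ were found by Belk, Bleak, Quick and Skipper~\cite{BBQS1} and by Bleak, Donoven, Harper and Hyde~\cite{BDHH}. The obstructions to generation have also been studied: $T$ is maximal in $V$~\cite{BBQS2}, and Matui~\cite{Matui}, extending~\cite{BBQS1}, showed that the stabilizer of every simple \emph{type system} is maximal. To our knowledge, decidability of the Generation Problem in $V$ has remained open.

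\paragraph{Main results.}
Let $a\in V$ be the involution that flips the first letter of a binary sequence.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
The Generation Problem is undecidable in $V$. More precisely, no algorithm decides, given an element $g\in V$ of finite order, whether $\gen{a,g}=V$.
\end{restatable}

Generating sets of $V$ can be enumerated, so the difficulty lies in certifying that a set does \emph{not} generate. A natural certificate would be a proper subgroup with decidable membership that contains the set. Our second result shows that such a subgroup need not exist, and that the theorem of~\cite{Golan2} quoted above fails for $V$.

\begin{restatable}{theorem}{thmover}\label{thm:over}
There is a two-generated proper subgroup $H<V$ such that membership is undecidable for every proper subgroup of $V$ containing $H$. No maximal subgroup of $V$ containing $H$ is finitely generated.
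\end{restatable}

The construction also applies to the higher-dimensional versions of $V$.

\begin{restatable}{corollary}{cornV}\label{cor:nV}
The Generation Problem is undecidable in the Brin--Thompson group $nV$ for every $n\geq2$.
\end{restatable}

The starting point is the method of Bodart and Dong~\cite{BD}. They study a subgroup of $\FSym(\Z)\rtimes\Z$ through the shift-invariant group generated by finitely many local permutations. They find its orbits, and use Neumann's theory of finitary groups~\cite{Neumann} to show that on an infinite orbit it contains the commutator subgroup of a wreath product. We follow the same plan inside $V$, with the shift replaced by the modular group $\Gamma\cong\mathsf{PSL}(2,\Z)$. The invariant groups we construct are again determined by their orbits. Over $\Z$ these orbits are computable, whereas ours are the cosets of an arbitrary finitely normally generated subgroup $R\neq\{\id\}$ of $\Gamma$.

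Several other ingredients are borrowed. The description of Thompson's groups by the modular group goes back to Thurston (see~\cite[Section~7]{CFP}). Our colourings of cones are essentially type systems in the sense of~\cite{BBQS1}, and Subsection~\ref{subsec:over} is close in spirit to the maximality arguments of~\cite{BBQS1,Matui}. The groups $A_R$ below are alternating full groups in the sense of Nekrashevych~\cite{Nek}, although they are usually not finitely generated. Packing several generators into one by means of coprime orders is a standard device; compare~\cite{BEH}.

\section{Preliminaries}

\paragraph{Permutations and the group $V$.}
Maps are composed from right to left, and $[g,h]=ghg^{-1}h^{-1}$. A permutation is \emph{supported} in a set if it fixes every point outside that set. We often use the following classical fact: for finite sets $X,Y$ with at least three elements each,
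\begin{equation}\label{eq:alt}
X\cap Y\neq\emptyset\quad\Longrightarrow\quad \gen{\Alt(X),\Alt(Y)}=\Alt(X\cup Y).
\end{equation}

Let $\Can=\{0,1\}^{\N}$ with its usual metric. A \emph{cylinder} of length $n\geq1$ is a set $u\Can$, where $u$ is a binary word of length $n$. The group $V$ consists of the homeomorphisms of $\Can$ that agree near every point with a prefix replacement $ux\mapsto vx$. It is finitely generated and simple~\cite{CFP}. An element of $V$ is given by a finite table of prefix replacements. Products and equality are computable from tables, so tables can be effectively converted to and from words in a generating set.

\paragraph{The modular group and its cones.}
Define $a,b\in V$ by
\[
a\colon 0x\mapsto1x\mapsto0x,\qquad b\colon 0x\mapsto10x\mapsto11x\mapsto0x,
\]
and let $\Gamma\coloneqq\gen{a,b}$ and $C\coloneqq0\Can$. Thus $\Can=C\sqcup aC=C\sqcup bC\sqcup b^2C$. Put $\rho_0\coloneqq ab$ and $\rho_1\coloneqq ab^2$. For a binary word $w=i_1\cdots i_n$, the element $\rho_w\coloneqq\rho_{i_1}\cdots\rho_{i_n}$ sends $0x$ to $0wx$. By a \emph{cone} we mean a cylinder \emph{or the complement of a cylinder}.

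\begin{lemma}\label{lem:cones}
The group $\Gamma$ is the free product $\gen{a}*\gen{b}\cong(\Z/2\Z)*(\Z/3\Z)$, and it acts simply transitively on the cones. For all $g\in V$ and $x\in\Can$, there is a unique $g_x\in\Gamma$ that agrees with $g$ near $x$.
\end{lemma}
\begin{proof}
Each element of the abstract free product is uniquely of the form $a^{\varepsilon}\rho_wa^{\eta}$, where $\varepsilon,\eta\in\{0,1\}$ and $\eta=0$ if $w$ is empty. It maps $C$ onto $\varepsilon w\Can$ if $\eta=0$, and onto the complement of $\varepsilon w\Can$ if $\eta=1$. Every cone occurs exactly once in this list, which proves the first sentence.

The prefix replacement $\varepsilon wx\mapsto\varepsilon'w'x$ is a restriction of $a^{\varepsilon'}\rho_{w'}(a^{\varepsilon}\rho_w)^{-1}$, so $g_x$ exists. An element of $\Gamma$ that is the identity near $x$ stabilizes a cone and is therefore trivial. Hence $g_x$ is unique.
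\end{proof}

We call $g_x$ the \emph{germ} of $g$ at $x$. Germs satisfy the chain rule $(gh)_x=g_{h(x)}h_x$. A map sends a cone $U$ \emph{canonically} onto a cone $U'$ if it agrees on $U$ with the unique element of $\Gamma$ taking $U$ to $U'$.

For a cone $U=\gamma C$ and a word $w$, let $U\cdot w\coloneqq\gamma\rho_wC$. These are exactly the cones contained in $U$. Those with $|w|=n$ partition $U$, and their diameters tend to $0$ as $n\to\infty$. Cones of small diameter are cylinders. If $g$ sends $U$ canonically onto $U'$, then it sends $U\cdot w$ canonically onto $U'\cdot w$.

For pairwise disjoint cones $U_1,\ldots,U_p$, the \emph{$p$-cycle} $(U_1\ \cdots\ U_p)\in V$ sends each $U_j$ canonically onto $U_{j+1}$, with indices modulo $p$, and fixes all other points. If $g\in V$ sends each $U_j$ canonically onto $U_j'$, then it conjugates $(U_1\ \cdots\ U_p)$ to $(U_1'\ \cdots\ U_p')$. A 3-cycle $\tau=(U_1\ U_2\ U_3)$ can be subdivided: for each $n$,
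\begin{equation}\label{eq:subdivide}
\tau=\prod_{|w|=n}\tau^{(w)},\qquad\text{where }\ \tau^{(w)}\coloneqq(U_1\cdot w\ \ U_2\cdot w\ \ U_3\cdot w).
\end{equation}
A finite family of clopen sets is \emph{sparse} if its members are pairwise disjoint and do not cover $\Can$. A cycle is sparse if its family of cones is sparse.

\paragraph{Invariant subgroups and colourings.}
A subgroup of $V$ is \emph{$\Gamma$-invariant} if $\Gamma$ normalizes it. For $X\subseteq V$, we write $\gen{X}_{\Gamma}$ for the smallest $\Gamma$-invariant subgroup containing $X$. When $X\subseteq\Gamma$, this is the normal closure of $X$ in $\Gamma$, and we also write it as $\ncl{X}$.

Let $R$ be a non-trivial normal subgroup of $\Gamma$. Give the cone $\gamma C$ the \emph{colour} $\gamma R\in\Gamma/R$, and write $U\sim U'$ if $U$ and $U'$ have the same colour. Equivalently, $U'=rU$ for some $r\in R$. In this case $\delta U\sim\delta U'$ for all $\delta\in\Gamma$, and $U\cdot w\sim U'\cdot w$ for all words $w$. An \emph{$R$-cycle} is a 3-cycle whose three cones have the same colour. Define
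\[
A_R\coloneqq\gen{\tau\mid\tau\text{ is an $R$-cycle}},\qquad G_R\coloneqq A_R\,\Gamma .
\]
The group $A_R$ is $\Gamma$-invariant, so $G_R$ is a subgroup of $V$.

\begin{lemma}\label{lem:proper}
If $R=\Gamma$, then $A_R=G_R=V$. If $R\neq\Gamma$, then $G_R$ is not simple, so $G_R\neq V$.
\end{lemma}
\begin{proof}
Let $g\in V$ and let $\tau$ be a 3-cycle. For all long enough words $w$, the element $g$ sends each cone of $\tau^{(w)}$ canonically onto a cone. By~\eqref{eq:subdivide}, $g\tau g^{-1}$ is a product of 3-cycles. Hence $A_{\Gamma}$ is a non-trivial normal subgroup of $V$, and $A_{\Gamma}=V$.

By the chain rule, the elements $g\in V$ for which the coset $g_xR$ does not depend on $x$ form a subgroup, on which $g\mapsto g_xR$ is a homomorphism. This subgroup contains $\Gamma$ and all $R$-cycles. We obtain a surjection $G_R\to\Gamma/R$ whose kernel contains $R\neq\{\id\}$.
\end{proof}

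\begin{example}\label{ex:parity}
Let $R=\ncl{b}$, which has index two in $\Gamma$. The colour of the cylinder $\varepsilon w\Can$ is the parity of $\varepsilon+|w|$. For an element of $G_R$, either all its prefix replacements preserve this parity, as for $b$, or all of them reverse it, as for $a$. In particular, $(00\Can\ \ 01\Can\ \ 10\Can)\notin G_R$.
\end{example}

\paragraph{Quotients of the modular group.}
Undecidability will come from the following two results.

\begin{lemma}[Miller~\cite{Miller}]\label{lem:Miller}
There is a non-trivial finitely presented group all of whose non-trivial quotients have undecidable word problem.
\end{lemma}

\begin{lemma}[Special case of Schupp~\cite{Schupp}]\label{lem:Schupp}
Every countable group embeds in a simple quotient of $(\Z/2\Z)*(\Z/3\Z)$.
\end{lemma}

\begin{lemma}\label{lem:R0}
There is a finite set $X_0\subset\Gamma$ such that $R_0\coloneqq\ncl{X_0}$ is non-trivial and proper, and
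\begin{enumerate}[nosep,label={\normalfont(\roman*)}]
\item membership is undecidable for every proper normal subgroup of $\Gamma$ containing $R_0$;
\item no algorithm decides, given a finite set $X$ with $X_0\subseteq X\subset\Gamma$, whether $\ncl{X}=\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a finite presentation of a group $M$ as in Lemma~\ref{lem:Miller}, and embed $M$ in a simple quotient $\Gamma/P$. Let $u_1,\ldots,u_k\in\Gamma$ represent the generators of $M$. By simplicity, there are $a',b'\in\ncl{u_1,\ldots,u_k}$ with $a^{-1}a',\,b^{-1}b'\in P$. Let $X_0$ consist of $a^{-1}a'$, $b^{-1}b'$, and the relators of $M$ evaluated at $u_1,\ldots,u_k$. Then $R_0\leq P$, so $R_0$ is proper.

(i) Let $N\geq R_0$ be proper and normal. The images of the $u_i$ in $\Gamma/N$ generate a quotient of $M$. This quotient is non-trivial because it normally generates $\Gamma/N$. Its word problem is therefore undecidable, and so is membership in $N$. In particular, $R_0\neq\{\id\}$.

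(ii) Suppose such an algorithm exists, and list the elements $\gamma_1,\gamma_2,\ldots$ of $\Gamma$. Put $X_n\coloneqq X_{n-1}\cup\{\gamma_n\}$ if this set has proper normal closure, and $X_n\coloneqq X_{n-1}$ otherwise. The normal subgroup $N\coloneqq\bigcup_n\ncl{X_n}$ is proper because $\Gamma$ is finitely generated. Hence $\gamma_n\in N$ if and only if $\gamma_n\in X_n$. Since $X_n$ is computable from $n$, this contradicts~(i).
\end{proof}

\section{The Generation Problem and subgroups of \texorpdfstring{$V$}{V}}

\paragraph{Overview.}
Lemma~\ref{lem:proper} relates generation of $V$ to normal generation of $\Gamma$, which is undecidable by Lemma~\ref{lem:R0}. However, $G_R$ was defined by infinitely many generators. We have to find finitely many, and compute them without knowing whether $R=\Gamma$. The first example below is our model, and the other two show the difficulties.

\begin{example}\label{ex:overview}
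\leavevmode
\begin{enumerate}[nosep,leftmargin=8mm,label=(\arabic*)]
\item In $\FSym(\Z)\rtimes\Z$, take the shift and the transpositions $(0\ d_1),\ldots,(0\ d_m)$, and let $d=\gcd(d_1,\ldots,d_m)$. The shift-invariant group generated by the transpositions has the cosets of $d\Z$ as its orbits, and it contains every finitary permutation of each coset. So our elements generate the lampshuffler exactly when $d=1$.
\item Let $R=\ncl{b}$ as in Example~\ref{ex:parity}. The element $b=(C\ \ bC\ \ b^2C)$ is an $R$-cycle, but $\gen{b}_{\Gamma}=R$ contains no sparse cycle, by Lemma~\ref{lem:cones}. Thus a $\Gamma$-invariant group can contain a cycle $\tau$ without containing its parts $\tau^{(w)}$.
\item Let $R=\ncl{(ab)^7}$. Then $\Gamma/R$ is an infinite triangle group, so $R$ is not finitely generated. Neither is $A_R$, since the germs of its elements are exactly the elements of $R$ (see Lemma~\ref{lem:move}). Conjugation by $\Gamma$ is therefore essential.
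\end{enumerate}
\end{example}

The main step is the following.

\begin{restatable}{proposition}{proppair}\label{prop:pair}
Given a finite set $X\subset\Gamma$ with $R\coloneqq\ncl{X}\neq\{\id\}$, one can compute an element $g\in V$ of finite order such that $\gen{a,g}=G_R$.
\end{restatable}

Subsection~\ref{subsec:move} describes how $A_R$ moves cones, and uses this to remove the obstacle in Example~\ref{ex:overview}(2). Subsection~\ref{subsec:blocks} proves a version of Neumann's theorem for groups generated by 3-cycles. In Subsection~\ref{subsec:invariant} we apply it to the germs at each point of $\Can$, and deduce that $A_R$ is finitely generated as a $\Gamma$-invariant group. Subsection~\ref{subsec:pair} brings the number of generators of $G_R$ down to two. The main results follow in Subsections~\ref{subsec:over} and~\ref{subsec:main}.

Throughout, $R$ is a non-trivial normal subgroup of $\Gamma$.

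\subsection{Moving and subdividing cycles}\label{subsec:move}
Colour is the only obstruction to moving a sparse family of cones by $A_R$.

\begin{lemma}\label{lem:move}
\leavevmode
\begin{enumerate}[nosep,label={\normalfont(\roman*)}]
\item Every non-empty open subset of $\Can$ contains cones of every colour.
\item Let $(U_1,\ldots,U_n)$ and $(U_1',\ldots,U_n')$ be sparse families of cones with $U_j\sim U_j'$ for all $j$. Then some element of $A_R$ sends each $U_j$ canonically onto $U_j'$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose $r\in R\setminus\{\id\}$ and a cylinder $D$ with $rD\cap D=\emptyset$. For a cylinder $Y$, take $\gamma\in\Gamma$ with $\gamma D=\Can\setminus Y$. Then $r_Y\coloneqq\gamma r\gamma^{-1}\in R$ maps $\Can\setminus Y$ into $Y$. Given a cone $U$ and a non-empty open set $O$, choose disjoint cylinders $Y\subseteq\Can\setminus U$ and $Z\subseteq O$. The cone $r_Zr_YU$ has the colour of $U$ and lies in $Z$.

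(ii) Choose disjoint non-empty open sets $O,O'$ such that $O$ misses every $U_j$ and $O'$ misses every $U_j'$. By~(i), there are cones $D_j,E_j\subseteq O$ and $D_j',E_j'\subseteq O'$ of the colour of $U_j$, with all $4n$ of them pairwise disjoint. Each of
\[
f=\prod_j(U_j\ D_j\ E_j),\qquad h=\prod_j(D_j\ D_j'\ E_j),\qquad f'=\prod_j(U_j'\ D_j'\ E_j')
\]
is a product of disjoint $R$-cycles, and $(f')^{-1}hf$ is the required element.
\end{proof}

Suppose that $R=\ncl{X}$ for a given finite set $X$. We can enumerate $R$, and hence all pairs of cones with $U\sim U'$. Inclusion and disjointness of clopen sets are decidable. So whenever Lemma~\ref{lem:move}(i) guarantees that a finite configuration of cones exists, we can find one by exhaustive search. In particular, the element in~(ii) can be computed as a product of $R$-cycles. We will never need to certify that two colours are different.

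A 3-cycle $\tau$ is \emph{hereditary} in a subgroup $G\leq V$ if $\tau^{(w)}\in G$ for all words $w$, including the empty word.

\begin{lemma}\label{lem:hereditary}
For every sparse $R$-cycle $\tau$, there are $h_0,h_1\in A_R$ such that $\tau$ is hereditary in $\gen{\tau,h_0,h_1}_{\Gamma}$. Given $\tau$ and a finite set $X$ with $R=\ncl{X}$, one can compute $h_0,h_1$ as products of $R$-cycles.
\end{lemma}
\begin{proof}
Write $\tau=(U_1\ U_2\ U_3)$. For $i\in\{0,1\}$, let $\delta_i\in\Gamma$ satisfy $\delta_iU_1=U_1\cdot i$. Then
\[
\delta_iU_j\sim\delta_iU_1=U_1\cdot i\sim U_j\cdot i\qquad(j=1,2,3).
\]
Lemma~\ref{lem:move}(ii) gives $h_i\in A_R$ sending each $\delta_iU_j$ canonically onto $U_j\cdot i$. The element $k_i\coloneqq h_i\delta_i$ normalizes $\gen{\tau,h_0,h_1}_{\Gamma}$, and $k_i\tau^{(w)}k_i^{-1}=\tau^{(iw)}$ for all $w$. Induction on $|w|$ finishes the proof.
\end{proof}

\subsection{Permutation groups generated by block cycles}\label{subsec:blocks}
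Let a group $S$ act freely on the right on a set $\Omega$. Call its orbits \emph{blocks}, and let $\Delta$ be the set of blocks. For $\alpha_1,\alpha_2,\alpha_3\in\Omega$ in distinct blocks, the \emph{block cycle} $(\alpha_1\ \alpha_2\ \alpha_3)_S$ is the permutation
\[
\alpha_1s\mapsto\alpha_2s\mapsto\alpha_3s\mapsto\alpha_1s\qquad(s\in S)
\]
that fixes the other blocks pointwise. Block cycles commute with $S$, and can be viewed as elements of $S\wr_{\Delta}\FSym(\Delta)$. A permutation $l$ commuting with $S$ conjugates $(\alpha_1\ \alpha_2\ \alpha_3)_S$ to $(l\alpha_1\ \ l\alpha_2\ \ l\alpha_3)_S$.

The next lemma plays the role that~\cite[Theorem~3]{Neumann} plays in~\cite{BD}. We give a proof because our blocks may be infinite.

\begin{lemma}\label{lem:blocks}
Suppose that $\Delta$ is infinite. Let $L$ be a group generated by block cycles that is transitive on $\Omega$. Then $L$ contains all block cycles, and they are all conjugate in $L$.
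\end{lemma}
\begin{proof}
The group induced by $L$ on $\Delta$ is transitive and generated by 3-cycles. By~\eqref{eq:alt}, it is the finitary alternating group $\FAlt(\Delta)$.

If a set $Q\subseteq\Omega$ meets each block at most once, its permutations extend $S$-equivariantly to $QS$, and by the identity to $\Omega$. We may therefore apply~\eqref{eq:alt} to block cycles with entries in $Q$. Call such a set $Q$ \emph{full} if $|Q|\geq3$ and $L$ contains all block cycles with entries in $Q$.

\begin{claim}{There is an infinite full set.}
A generator of $L$ gives a full set of size three. Let $Q$ be a finite full set. Since $L$ induces $\FAlt(\Delta)$, some conjugate of a generator moves exactly one of the blocks meeting $Q$. After multiplying its entries by an element of $S$, we can write this conjugate as $(\alpha\ \beta\ \gamma)_S$ with $\alpha\in Q$. Then $Q\cup\{\beta,\gamma\}$ is full by~\eqref{eq:alt}. Repeat this step and take the union.
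\end{claim}

Fix an infinite full set $Q$ and $\alpha\in Q$. Let $\beta_1,\beta_2,\beta_3$ lie in distinct blocks, and choose $l_j\in L$ with $l_j\alpha=\beta_j$. Each $l_j$ fixes all but finitely many blocks pointwise. So there are distinct $\omega,\omega'\in Q\setminus\{\alpha\}$ fixed by $l_1,l_2,l_3$. Then
\[
(\beta_j\ \omega\ \omega')_S=l_j\,(\alpha\ \omega\ \omega')_S\,l_j^{-1}\in L\qquad(j=1,2,3).
\]
The five points $\beta_1,\beta_2,\beta_3,\omega,\omega'$ lie in distinct blocks, so $(\beta_1\ \beta_2\ \beta_3)_S\in L$ by~\eqref{eq:alt}.

Two block cycles with disjoint supports are conjugate in the alternating group on their six entries, which lies in $L$. Any two block cycles are disjoint from a common third one, and are therefore conjugate in $L$.
\end{proof}

\subsection{Generating $A_R$ as a $\Gamma$-invariant group}\label{subsec:invariant}
We can now prove the analogue of Example~\ref{ex:overview}(1).

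\begin{proposition}\label{prop:invariant}
Given a finite set $X\subset\Gamma$ with $R\coloneqq\ncl{X}\neq\{\id\}$, one can compute $R$-cycles $\tau_1,\ldots,\tau_m$ such that $\gen{\tau_1,\ldots,\tau_m}_{\Gamma}=A_R$.
\end{proposition}
\begin{proof}
Choose $n$ so large that $U\cup rU\neq\Can$ for every $r\in X$ and every cylinder $U$ of length $n$. For each such pair $(r,U)$, use Lemma~\ref{lem:move}(i) to find cones $E,E'$ of the colour of $U$ such that
\begin{equation}\label{eq:link}
(U\ \ E\ \ E')\qquad\text{and}\qquad(rU\ \ E\ \ E')
\end{equation}
are sparse $R$-cycles. Let $\mT$ be the finite set of all the cycles~\eqref{eq:link}. By Lemma~\ref{lem:hereditary}, we can compute $R$-cycles $\tau_1,\ldots,\tau_m$ such that every element of $\mT$ is hereditary in
\[
G\coloneqq\gen{\tau_1,\ldots,\tau_m}_{\Gamma}.
\]
Clearly $G\leq A_R$. We prove the reverse inclusion one point at a time.

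Fix $x\in\Can$. Let $\Omega\coloneqq R$, and let $S\coloneqq\{s\in R\mid s(x)=x\}$ act on $\Omega$ by right multiplication. Two elements $\alpha,\beta\in\Omega$ lie in the same block exactly when $\alpha(x)=\beta(x)$. The $R$-orbit of $x$ is dense by Lemma~\ref{lem:move}(i), so there are infinitely many blocks. Call a block cycle $(\alpha_1\ \alpha_2\ \alpha_3)_S$ \emph{realized} if
\[
(\alpha_1Y\ \ \alpha_2Y\ \ \alpha_3Y)\in G\quad\text{for all sufficiently small cylinders }Y\ni x.
\]
This condition is unchanged if every $\alpha_j$ is replaced by $\alpha_js$ for some $s\in S$, because $sY$ is again a small cylinder containing $x$. So it depends only on the block cycle. The inverse of a realized block cycle is realized. Let $L$ be the group generated by the realized block cycles.

\begin{claim}{The set of realized block cycles is closed under conjugation by $L$.}
Let $t=(\alpha_1\ \alpha_2\ \alpha_3)_S$ and $l=(\beta_1\ \beta_2\ \beta_3)_S$ be realized. Choose a cylinder $Z\ni x$ so small that $g\coloneqq(\beta_1Z\ \ \beta_2Z\ \ \beta_3Z)$ lies in $G$, and that $\alpha_i(x)\in\beta_jZ$ only if $\alpha_i(x)=\beta_j(x)$.

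If $\alpha_i=\beta_js$ with $s\in S$, the germ of $g$ at $\alpha_i(x)$ is $\beta_{j+1}\beta_j^{-1}$, and $l(\alpha_i)=\beta_{j+1}s$. If $\alpha_i$ lies in none of the blocks $\beta_jS$, this germ is trivial and $l(\alpha_i)=\alpha_i$. In both cases, $g\alpha_i$ agrees near $x$ with the element $l(\alpha_i)\in R$. Hence, for all small cylinders $Y\ni x$,
\[
\bigl(l(\alpha_1)Y\ \ l(\alpha_2)Y\ \ l(\alpha_3)Y\bigr)=g\,(\alpha_1Y\ \ \alpha_2Y\ \ \alpha_3Y)\,g^{-1}\in G.
\]
So $ltl^{-1}$ is realized.
\end{claim}

\begin{claim}{The group $L$ is transitive on $\Omega$.}
The elements $\delta r\delta^{-1}$ with $\delta\in\Gamma$ and $r\in X$ generate $R$. It is therefore enough to show that $\alpha$ and $\delta r\delta^{-1}\alpha$ lie in the same $L$-orbit for every $\alpha\in R$. Put $\gamma\coloneqq\delta^{-1}\alpha$, and let $U$ be the cylinder of length $n$ containing $\gamma(x)$. Write the cones chosen for $(r,U)$ as $E=eU$ and $E'=e'U$ with $e,e'\in R$. The elements $\delta\gamma=\alpha$, $\delta r\gamma$, $\delta e\gamma$ and $\delta e'\gamma$ all lie in $R$, since $R$ is normal.

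For every small cylinder $Y\ni x$, the cone $\gamma Y$ lies in $U$, so $\gamma Y=U\cdot w$ for some word $w$. Hence
\[
(\delta\gamma Y\ \ \delta e\gamma Y\ \ \delta e'\gamma Y)\qquad\text{and}\qquad(\delta r\gamma Y\ \ \delta e\gamma Y\ \ \delta e'\gamma Y)
\]
have the form $\delta\tau^{(w)}\delta^{-1}$, where $\tau$ is one of the cycles~\eqref{eq:link}. Both lie in $G$, because $\tau$ is hereditary in $G$ and $G$ is $\Gamma$-invariant. So $(\delta\gamma\ \ \delta e\gamma\ \ \delta e'\gamma)_S$ and $(\delta r\gamma\ \ \delta e\gamma\ \ \delta e'\gamma)_S$ are realized. They connect $\delta\gamma=\alpha$ to $\delta r\gamma=\delta r\delta^{-1}\alpha$.
\end{claim}

By the second claim and Lemma~\ref{lem:blocks}, all block cycles are conjugate in $L$. By the first claim, they are all realized. This holds for every $x\in\Can$.

Now let $\tau=(U\ \ \alpha U\ \ \beta U)$ be any $R$-cycle, where $\alpha,\beta\in R$. At each $x\in U$, the block cycle $(\id\ \alpha\ \beta)_S$ is realized, so there is a word $w$ with $x\in U\cdot w$ and $\tau^{(w)}\in G$. Any two cones $U\cdot w$ are nested or disjoint. By compactness, finitely many of the cones just obtained partition $U$. Then $\tau$ is the product of the corresponding cycles $\tau^{(w)}$, and $\tau\in G$.
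\end{proof}

\subsection{Reduction to two generators}\label{subsec:pair}
So far we have $G_R=\gen{a,b,\tau_1,\ldots,\tau_m}$. We now encode $b,\tau_1,\ldots,\tau_m$ in a single element.

\proppair*
\begin{proof}
Take $\tau_1,\ldots,\tau_m$ from Proposition~\ref{prop:invariant}. After subdividing them by~\eqref{eq:subdivide}, we may assume that they are sparse. The support of each $\tau_k$ is then a proper subset of some cone. After conjugating each $\tau_k$ by an element of $\Gamma$, we may assume that this cone is $C$.

Choose distinct primes $p_1,\ldots,p_{2m}\geq5$. For each $k$, write $\tau_k=(U_1\ U_2\ U_3)$, $p=p_{2k-1}$ and $q=p_{2k}$. Find pairwise disjoint cones $D_3,\ldots,D_p,E_3,\ldots,E_q$ of the colour of $U_1$ inside $C\setminus(U_1\cup U_2\cup U_3)$, and put
\[
c_{2k-1}\coloneqq(U_1\ U_2\ D_3\ \cdots\ D_p),\qquad c_{2k}\coloneqq(U_1\ U_3\ E_3\ \cdots\ E_q).
\]
These two cycles share only the cone $U_1$, and a direct computation gives $[c_{2k-1},c_{2k}]=\tau_k$. Each $c_i$ has order $p_i$ and is supported in $C$. It lies in $A_R$, being an even permutation of cones of one colour.

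Choose distinct words $w_1,\ldots,w_{2m}$ of the same length, and define
\[
z_i\coloneqq\prod_{j=0}^{2}\,(b^j\rho_{w_i})\,c_i\,(b^j\rho_{w_i})^{-1}\in A_R,\qquad g\coloneqq b\,z_1\cdots z_{2m}\in G_R.
\]
The $j$-th factor of $z_i$ is supported in $b^j(0w_i\Can)$, and these $6m$ sets are pairwise disjoint. Hence $z_i$ has order $p_i$, and the elements $b,z_1,\ldots,z_{2m}$ commute with each other. Their orders are distinct primes, so $g$ has finite order and each of them is a power of $g$. Thus $K\coloneqq\gen{a,g}$ contains $\Gamma$ and every $z_i$.

It remains to recover the $\tau_k$. We have $\rho_{w_i}^{-1}z_i\rho_{w_i}=c_ie_i\in K$, where $e_i$ is supported in $\rho_{w_i}^{-1}(bC\cup b^2C)=\rho_{w_i}^{-1}aC$. The identities $\rho_0^{-1}a=a\rho_1$ and $\rho_1^{-1}a=a\rho_0$ give
\[
\rho_w^{-1}aC=a\rho_{w^*}C=1w^*\Can,
\]
where $w^*$ is obtained by reversing $w$ and exchanging the letters $0$ and $1$. So the supports of the $e_i$ are disjoint from each other and from $C$. Therefore
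\[
\tau_k=[c_{2k-1},c_{2k}]=[c_{2k-1}e_{2k-1},\,c_{2k}e_{2k}]\in K.
\]
We conclude that $K\geq\gen{\tau_1,\ldots,\tau_m}_{\Gamma}\,\Gamma=G_R$, so $K=G_R$.
\end{proof}

\subsection{Membership Problem in the overgroups of $G_R$}\label{subsec:over}
We next show how to read off a normal subgroup of $\Gamma$ from any subgroup containing $G_R$.

A \emph{copy} is an injective map $\phi\colon\Can\to\Can$ that agrees near every point with an element of $\Gamma$. It is an \emph{$R$-copy} if these elements all lie in $R$. For copies $\phi_1,\phi_2,\phi_3$ with disjoint images, let $(\phi_1\ \phi_2\ \phi_3)\in V$ be the map $\phi_1(x)\mapsto\phi_2(x)\mapsto\phi_3(x)\mapsto\phi_1(x)$ that fixes all other points. For $g\in V$ and $\delta\in\Gamma$, we have
\begin{equation}\label{eq:copies}
g\,(\phi_1\ \phi_2\ \phi_3)\,g^{-1}=(g\phi_1\ \ g\phi_2\ \ g\phi_3),\qquad(\phi_1\delta\ \ \phi_2\delta\ \ \phi_3\delta)=(\phi_1\ \phi_2\ \phi_3).
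\end{equation}

A \emph{frame} is a triple $(\phi_1,\phi_2,\phi_3)$ of $R$-copies whose images form a sparse family. For large $n$, each $\phi_j$ sends each cylinder $U$ of length $n$ canonically onto a cone $\phi_jU\sim U$. This has two consequences. First, $(\phi_1\ \phi_2\ \phi_3)$ is a product of $R$-cycles, so it lies in $A_R$. Second, Lemma~\ref{lem:move}(ii) applied to the cones $\phi_jU$ shows that $A_R$ acts transitively on frames by composition.

\begin{proposition}\label{prop:over}
Let $G_R\leq K\leq V$, and let $(\phi_1,\phi_2,\phi_3)$ be a frame. Then
\[
N\coloneqq\{\gamma\in\Gamma\mid(\phi_1\gamma\ \ \phi_2\ \ \phi_3)\in K\}
\]
is a normal subgroup of $\Gamma$ containing $R$. If $N=\Gamma$, then $K=V$.
\end{proposition}
\begin{proof}
Since $A_R\leq K$ is transitive on frames, $N$ does not depend on the frame. For $r\in R$, the triple $(\phi_1r,\phi_2,\phi_3)$ is a frame, so $R\subseteq N$. For $\delta\in\Gamma$, the maps $\psi_j\coloneqq\delta\phi_j\delta^{-1}$ form a frame, and~\eqref{eq:copies} gives
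\[
\delta\,(\phi_1\gamma\ \ \phi_2\ \ \phi_3)\,\delta^{-1}=(\psi_1\delta\gamma\delta^{-1}\ \ \psi_2\ \ \psi_3).
\]
Hence $N$ is closed under conjugation by $\Gamma$.

By Lemma~\ref{lem:move}(i), there are $R$-copies $\phi_1,\ldots,\phi_5$ whose images form a sparse family, each sending both $C$ and $aC$ canonically onto cones. We use the first three as our frame. For $\gamma\in N$, let
\[
k_{\gamma}\coloneqq(\phi_1\gamma\ \ \phi_4\ \ \phi_5)\,(\phi_1\ \phi_4\ \phi_5)^{-1}\in K.
\]
Then $k_{\gamma}\phi_1=\phi_1\gamma$, while $k_{\gamma}\phi_2=\phi_2$ and $k_{\gamma}\phi_3=\phi_3$. For $\gamma,\gamma'\in N$, we obtain
\[
(\phi_1\gamma^{-1}\gamma'\ \ \phi_2\ \ \phi_3)=k_{\gamma}^{-1}\,(\phi_1\gamma'\ \ \phi_2\ \ \phi_3)\,k_{\gamma}\in K.
\]
So $N$ is a normal subgroup.

Suppose that $N=\Gamma$, and let $U=\gamma C$ be a cylinder. As $U$ lies in $C$ or in $aC$, the set $\phi_1U$ is a cone of the colour of $U$, and $k_{\gamma}$ sends $\phi_1C$ canonically onto it. Conjugating the $R$-cycle $(\phi_1C\ \ \phi_2C\ \ \phi_3C)$ by $k_{\gamma}$ gives $(\phi_1U\ \ \phi_2C\ \ \phi_3C)\in K$. By Lemma~\ref{lem:move}(ii), $K$ then contains every sparse cycle $(U\ E\ E')$ with $E\sim E'\sim C$.

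Given a sparse family of cylinders $U_1,U_2,U_3$, we can use the same $E,E'$ for all three. Then $(U_1\ U_2\ U_3)\in K$ by~\eqref{eq:alt}. By~\eqref{eq:subdivide}, such cycles generate $A_{\Gamma}=V$.
\end{proof}

\thmover*
\begin{proof}
Let $H\coloneqq G_{R_0}$, with $R_0$ as in Lemma~\ref{lem:R0}. It is proper by Lemma~\ref{lem:proper} and two-generated by Proposition~\ref{prop:pair}. Let $K$ be a proper subgroup of $V$ containing $H$. Proposition~\ref{prop:over} gives a proper normal subgroup $N\geq R_0$ of $\Gamma$, and the computable map $\gamma\mapsto(\phi_1\gamma\ \ \phi_2\ \ \phi_3)$ reduces membership in $N$ to membership in $K$. By Lemma~\ref{lem:R0}(i), membership in $K$ is undecidable.

A finitely generated maximal subgroup $K<V$ has decidable membership. Indeed, given $g\in V$, enumerate $K$ and $\gen{K,g}$ in parallel. Either $g$ appears in the first list, or all elements of a fixed finite generating set of $V$ appear in the second, and exactly one of these happens. Hence no such $K$ contains $H$.
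\end{proof}

\subsection{The Generation Problem}\label{subsec:main}
We now assemble the proof of the main theorem.

\thmmain*
\begin{proof}
Let $X$ be a finite set with $X_0\subseteq X\subset\Gamma$, so that $R\coloneqq\ncl{X}$ is non-trivial. By Proposition~\ref{prop:pair}, we can compute $g\in V$ of finite order with $\gen{a,g}=G_R$. By Lemma~\ref{lem:proper}, $\gen{a,g}=V$ if and only if $\ncl{X}=\Gamma$. This is undecidable by Lemma~\ref{lem:R0}(ii).
\end{proof}

By Lemma~\ref{lem:proper}, the same reduction shows that no algorithm decides whether $\gen{a,g}$ is simple, or whether it is isomorphic to $V$.

Finally, the group $nV$ consists of the homeomorphisms of $\Can^n$ that act near every point by a prefix replacement in each coordinate. By Lemma~\ref{lem:cones}, its germs are well-defined elements of $\Gamma^n$. It is simple~\cite{Brin} and finitely generated~\cite{HM}. We embed $V$ in $nV$ by letting it act on the first coordinate.

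\cornV*
\begin{proof}
Let $B\leq nV$ be the subgroup of elements all of whose germs have first coordinate in $R_0$.

\begin{claim}{We have $\gen{V,B}=nV$.}
A \emph{brick} is a product of $n$ cones, and the \emph{transposition} of two disjoint bricks exchanges them canonically in each coordinate. As in Lemma~\ref{lem:proper}, transpositions generate a non-trivial normal subgroup, so they generate $nV$.

Consider the transposition of $U\times Z$ and $U'\times Z'$, where $U,U'$ are cones. After subdividing, we may assume that $U\cup U'\neq\Can$. Choose a cone $U''$ properly contained in $\Can\setminus(U\cup U')$. Our transposition is a product of transpositions exchanging $U''\times Z$ with one of the two given bricks. We may therefore assume that $(U,U')$ is sparse. By Lemma~\ref{lem:move}(i), there is a sparse pair of cones having the same colour for $R_0$. By Lemma~\ref{lem:move}(ii) with $R=\Gamma$, some element of $V$ sends $U,U'$ canonically onto this pair. It conjugates the transposition into $B$.
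\end{claim}

Since $nV$ is finitely generated, we can fix a finite set $B_0\subseteq B$ with $\gen{V,B_0}=nV$. Take $X$, $R$ and $g$ as in the proof of Theorem~\ref{thm:main}. If $R=\Gamma$, then $\gen{a,g,B_0}=nV$. If $R\neq\Gamma$, then as in Lemma~\ref{lem:proper}, the first coordinate of the germ defines a surjection $\gen{a,g,B_0}\to\Gamma/R$ whose kernel contains $R$. In this case $\gen{a,g,B_0}$ is not simple, so it differs from $nV$. We conclude by Lemma~\ref{lem:R0}(ii).
\end{proof}

\end{document}
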